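# A short proof of Sobolev stability under Ricci lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nobili and Violo proved that if $\mathrm{Ric}\ge n-1$, then an almost extremal function for the sharp Sobolev inequality is close to a spherical bubble. We give a short direct proof from three classical tools: the Bishop–Gromov inequality, the Lévy–Gromov inequality and the basic heat semigroup bounds. It uses no compactness argument and no rigidity theorem, and it gives a power rate. It also covers RCD spaces and the companion theorem for nonnegative Ricci curvature.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n>2$ with $\mathrm{Ric}\ge n-1$. Let $m$ be its normalized volume, and write $d_z=d(z,\cdot)$ and $\bar u=\int u\,dm$. Put
$$k=\frac{n-2}{2},\qquad p=\frac{2n}{n-2},\qquad A=\frac{p-2}{n}=\frac1{k(k+1)},\qquad E(u)=A\|\nabla u\|_2^2+\|u\|_2^2 .$$
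The sharp Sobolev inequality of Ilias [I] is
$$\|u\|_p^2\le E(u),\qquad u\in W^{1,2}(M).\tag{1}$$
For nonconstant $u$ it says that $Q(u):=(\|u\|_p^2-\|u\|_2^2)/\|\nabla u\|_2^2\le A$. A *bubble* is a function $a(1-b\cos d_z)^{-k}$ with $a\in\mathbb R$, $b\in[0,1)$ and $z\in M$.

### Known results

**Theorem (Nobili–Violo [NV, Theorem 1.1]).** *For every $\varepsilon>0$ there is $\delta=\delta(\varepsilon,n)>0$ such that, if $u$ is nonconstant and $Q(u)>A-\delta$, then some bubble $w$ satisfies*
$$\|\nabla(u-w)\|_2+\|u-w\|_p\le\varepsilon\|u\|_p.\tag{2}$$
*If $w$ is a constant $a$, then $a$ can be chosen so that, for some $z\in M$,*
$$\Big\|\frac{u-a}{\|u-a\|_2}-\sqrt{n+1}\cos d_z\Big\|_2\le C(\varepsilon^\alpha+\delta)^\beta ,$$
*where $C,\alpha,\beta>0$ depend only on $n$.*

They also prove this on $\mathrm{RCD}(n-1,n)$ spaces. Their proof is by contradiction. It develops concentration compactness along Gromov–Hausdorff convergent sequences of spaces, and classifies extremals on both compact and noncompact singular limits. The classification needs elliptic regularity and the equality cases of the Bochner, isoperimetric and Pólya–Szegő inequalities. The last assertion rests on the quantitative Obata theorem of [CMS].

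The later account [N], which uses the refined rearrangement theory of [NV2], keeps this architecture. Fathi and Violo [FV] recently proved a sharp quantitative estimate for the *distribution* of $u$. That estimate does not produce a centre $z$ or imply (2). I know of no earlier proof of (2) without compactness, and of no earlier rate in it.

### What is new

Throughout, $C,c>0$ depend only on $n$, and $\asymp$ means comparable up to such constants. "Small" means below a threshold depending only on $n$.

**Theorem 1.** *Let $M$ be as above, or an $\mathrm{RCD}(n-1,n)$ space with real $n>2$ and a probability measure $m$ of full support. There are explicit $\alpha,\beta,\gamma>0$, depending only on $n$, such that the following hold for $u\in W^{1,2}(M)$ and $0<\delta\le1$.*

*(a) If $E(u)\le(1+\delta)\|u\|_p^2$, then some bubble $w$ satisfies*
$$\|\nabla(u-w)\|_2+\|u-w\|_p\le C\delta^\gamma\|u\|_p .$$

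*(b) If $u$ is nonconstant, $Q(u)\ge A-\delta$ and $\|\nabla u\|_2\le\varepsilon\|u\|_p$, then for some $z\in M$*
$$\Big\|\frac{u-\bar u}{\|u-\bar u\|_2}-\sqrt{n+1}\cos d_z\Big\|_2\le C(\varepsilon^\alpha+\delta)^\beta .$$

This contains the Nobili–Violo theorem. Indeed, $Q(u)>A-\delta$ implies $(1-\delta/A)E(u)\le\|u\|_p^2$. So for $\delta=c\min(\varepsilon,1)^{1/\gamma}$, part (a) gives (2) with $\varepsilon/2$ in place of $\varepsilon$. If $w\equiv a$, then $|a-\bar u|\le\|u-a\|_p$. Hence (2) holds with $w\equiv\bar u$, and (b) applies.

Section 8 proves the noncompact theorem of [NV] in the same way. I have not tried to optimize the exponents.

### The idea

Suppose that $F$ is $1$-Lipschitz on $M$ and has the same distribution as the cone $(R-r)_+$ on the round sphere, where $r$ is the distance from a pole. If $z$ is a maximum point of $F$, then $F\ge(R-d_z)_+$. By Bishop–Gromov, the right side has $L^2$ norm at least that of $F$. So $F=(R-d_z)_+$.

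For an almost extremal $u$, a suitable function $F=\Phi(u)$ has almost this distribution, and $|\nabla F|\le1$ up to a small $L^2$ error. A short run of the heat flow makes that error uniformly small, and the argument above goes through. This is Proposition 4, the new ingredient. It treats concentrated bubbles, spread-out bubbles and the cosine in (b) at once.

The other steps adapt familiar devices, and are proved in full. They are symmetrization on a model space [BM, I], used for stability in [FV]; completing a square in one dimension, in the spirit of Sz.-Nagy [SN]; and passing from $L^p$ to gradient estimates by convexity, as in [Ne]. A Euclidean relative of Proposition 4, proved differently, is in [CEFT].

## 2. The three tools

The model space is $(0,\pi)$ with the probability measure $d\sigma=\varrho\,dr$, where $\varrho(r)=\omega\sin^{n-1}r$ and $\omega$ is the normalizing constant. Thus $\sigma(0,r)\asymp r^n$. For functions of $r$, norms and $E$ are taken with respect to $\sigma$.

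**(BG) Bishop–Gromov.** The image of $m$ under $d_z$ is $\theta_z\sigma$, with $\theta_z$ nonincreasing. In particular, $m(B_r(z))/\sigma(0,r)$ is nonincreasing and at least $1$. Hence $\int f(d_z)\,dm\ge\int f\,d\sigma$ for nonincreasing $f\ge0$.

**(LG) Lévy–Gromov.** A set of measure $\sigma(0,r)$ has perimeter at least $\varrho(r)$.

**(H) Heat flow.** The heat semigroup $P_t$ is a symmetric Markov semigroup, and for $0<t\le1$
$$|\nabla P_tf|^2\le P_t(|\nabla f|^2),\qquad \|P_tf\|_\infty\le Ct^{-n/2}\|f\|_1,\qquad \|P_tf-f\|_2^2\le t\|\nabla f\|_2^2 .$$

For (BG) and (LG) see [G]. In (H), the first bound is the Bakry–Émery estimate [BGL, §3.2]. The second is the standard consequence of (1) [BGL, §6.3]. The third follows from the spectral theorem.

On RCD spaces, (BG) is in [St], (LG) is in [CM], and the gradient estimate is in [AGS]. Otherwise we use only basic calculus: the coarea formula, the chain rule, the parallelogram law for $E$, and the fact that a function with $|\nabla f|\le\ell$ has an $\ell$-Lipschitz representative. These also hold on RCD spaces [Mi, AGS], so the proof is the same in both settings.

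## 3. Rearrangement

For $u\in W^{1,2}(M)$ define $r_t\in[0,\pi]$ by $\sigma(0,r_t)=m(u>t)$. The *rearrangement* of $u$ is the nonincreasing function $U$ on $(0,\pi)$ with $\{U>t\}=(0,r_t)$. It has the same distribution as $u$. Put
$$g(t)=|U'(r_t)|,\qquad D(u)=\|\nabla u\|_2^2-\|U'\|_2^2,$$
with $g(t)=0$ if $U'(r_t)$ is undefined.

If $U'(r)$ exists and is nonzero, then $r_{U(r)}=r$. If $r_{U(r)}<r$, then $U$ is constant between these two points. Hence $g(U)=|U'|$ almost everywhere.

**Lemma 2.** *$U$ is locally absolutely continuous, and $\big\||\nabla u|-g(u)\big\|_2^2\le D(u)$.*

*Proof.* For Borel $\psi\ge0$, the coarea formula and (LG) give
$$\int\psi(u)|\nabla u|\,dm\ge\int_{\mathbb R}\psi(t)\varrho(r_t)\,dt.\tag{3}$$
In particular, for $0<a<b<\pi$,
$$(U(a)-U(b))\min_{[a,b]}\varrho\le\int_{\{U(b)<u<U(a)\}}|\nabla u|\,dm .$$
The set on the right has measure at most $\sigma(a,b)$, and disjoint intervals give disjoint sets. So $U$ is locally absolutely continuous.

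Substituting $t=U(r)$, the right side of (3) becomes $\int\psi(U)|U'|\,d\sigma=\int\psi(u)g(u)\,dm$. For $\psi=\min(g,j)$ this is at least $\|\psi(u)\|_2^2$. Therefore
$$\big\||\nabla u|-\psi(u)\big\|_2^2+\|\psi(u)\|_2^2\le\|\nabla u\|_2^2 .$$
Let $j\to\infty$, and use Fatou's lemma and $\|g(u)\|_2=\|U'\|_2$. ∎

## 4. The one-dimensional problem

Set $s=\log\tan(r/2)$, so that $\sin r=\operatorname{sech}s$ and $\cos r=-\tanh s$. For a locally absolutely continuous $U$ with $E(U)<\infty$, write $U(r)=y(s)\cosh^k s$. Then $\|U\|_p^p=\omega\int_{\mathbb R}|y|^p\,ds$ and
$$E(U)=\omega\int_{\mathbb R}\big[A(y'+ky\tanh s)^2+y^2\operatorname{sech}^2s\big]\,ds=\omega A\int_{\mathbb R}(y'^2+k^2y^2)\,ds=:e(y).\tag{4}$$
For compactly supported $U$ this is an integration by parts. Such functions are dense: first truncate the values of $U$, then cut off at distance $\epsilon$ from the endpoints, using a cutoff with Dirichlet energy $O(\epsilon^{n-2})$. So (4) holds in general, and $y\in H^1(\mathbb R)$.

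The function $U\equiv1$ corresponds to $Y=\operatorname{sech}^k$. With $\varphi(t)=k\sqrt{t^2-t^p}$, it satisfies
$$Y'=-\operatorname{sgn}(s)\,\varphi(Y),\qquad A(-Y''+k^2Y)=Y^{p-1}.\tag{5}$$
The translate $Y(s-\log\lambda)$ corresponds to
$$W_\lambda(r)=\big(\lambda\cos^2\tfrac r2+\lambda^{-1}\sin^2\tfrac r2\big)^{-k}.$$
For $0<\lambda\le1$, the function $W_\lambda(d_z)$ is a bubble with $b=\frac{1-\lambda^2}{1+\lambda^2}$. In the variable $r$, the second equation in (5) reads
$$A(\varrho W_\lambda')'=(W_\lambda-W_\lambda^{p-1})\varrho.\tag{6}$$

**Lemma 3.** *Every $U$ as above satisfies $\|U\|_p^2\le E(U)$. If $U\ge0$ is nonincreasing, $\|U\|_p=1$ and $E(U)\le1+\delta$ with $\delta$ small, then $E(U-W_\lambda)\le C\delta^{1/6}$ for some $\lambda\in(0,1]$.*

*Proof.* For both claims we may assume $U\ge0$ and $\|U\|_p=1$. Let $\mu=y(s_0)$ be the maximum of $y$, and put
$$f(s)=y(s+s_0)/\mu,\qquad q=f'+\operatorname{sgn}(s)\,\varphi(f).$$
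Since $f(0)=1$ and $f(\pm\infty)=0$, expanding $q^2$ gives
$$\int_{\mathbb R}\big(f'^2+k^2f^2-k^2f^p\big)=\int_{\mathbb R}q^2+4\int_0^1\varphi .$$
Multiply by $\omega A$, and use $Ak^2=2/p$ and $\omega\int f^p=\mu^{-p}$. The case $U\equiv1$ shows that $4\omega A\int_0^1\varphi=1-2/p=2/n$. So in general
$$E(U)=\mu^2e(f)=\omega A\mu^2\int q^2+\Big(\frac2n\mu^2+\frac2p\mu^{2-p}\Big).$$
At $\mu=1$ the bracket has value $1$ and derivative $0$, and its second derivative is everywhere at least $4/n$. It is therefore at least $1+\frac2n(\mu-1)^2$. This proves the first claim.

Under the hypotheses of the second claim, we get $|\mu-1|\le C\sqrt\delta$ and $\int q^2\le C\delta$. Also $s_0\le0$, because $y=U\operatorname{sech}^k s$ decreases for $s\ge0$.

We next bound $f$ from below. Let $\hat f$ be $f$ truncated to the interval $[\delta^{1/3},1-\delta^{1/3}]$, on which $\varphi\ge c\delta^{1/3}$. For $s\ge0$ define $\xi(s)>0$ by $Y(\xi(s))=\hat f(s)$. Then $\xi(0)\le C\delta^{1/6}$. By (5), $\xi'=1-q/\varphi(f)$ where $f$ lies in the interior of that interval, and $\xi'=0$ almost everywhere else. By Cauchy–Schwarz,
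$$\xi(s)\le s+C\delta^{1/6}(1+\sqrt s).$$
Since $|Y'|\le kY$, it follows that
$$f(s)+\delta^{1/3}\ge Y(\xi(s))\ge Y(s)\big(1-C\delta^{1/6}(1+\sqrt s)\big)\ge Y(s)-C\delta^{1/6}.$$
The same argument applies to $f(-s)$, so $Y-f\le C\delta^{1/6}$ on $\mathbb R$.

Now $e(f)\le1+C\sqrt\delta$ and $e(Y)=1$. The second equation in (5) gives
$$e(f-Y)=e(f)-e(Y)+2\omega\int Y^{p-1}(Y-f)\le C\delta^{1/6}.$$
For $\lambda=\exp s_0$, the left side equals $E(U/\mu-W_\lambda)$. Finally, $E(U-U/\mu)\le C\delta$. ∎

## 5. Finding the centre

**Proposition 4.** *Let $0<R\le\pi$ and $\tau>0$, and let $\eta>0$ be small. Let $W\in C^1[0,\pi]$ be nonincreasing, with $|W'|\le L$ everywhere and $|W'|\ge2\tau$ on $[\eta R,(1-\eta)R]$. Suppose that $u\in W^{1,2}(M)$ has rearrangement $U$ and*
$$D(u)+\|U'-W'\|_2^2\le\eta^{2n^2}\tau^2R^n.\tag{7}$$
*Then there is $z\in M$ such that*
$$\|u-W(d_z)\|_p\le\|U-W\|_p+CLR^{n/2}\eta^{1/p}+C\|T\|_p,$$
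*where $T=\min(W,W(R))-\inf W$. In particular, $T=0$ if $R=\pi$.*

*Proof.* Write $\Lambda(r)=(R-r)_+$.

**Step 1: straighten $u$.** Let $S=\{r\in(0,R):|U'(r)|\ge\tau\}$. Almost everywhere on $[\eta R,(1-\eta)R]\setminus S$ we have $|U'-W'|\ge\tau$ and $\varrho\ge c(\eta R)^{n-1}$. By (7), the set $(0,R)\setminus S$ therefore has length at most $C\eta R$.

Define
$$\Sigma=\{t:g(t)\ge\tau,\ r_t<R\},\qquad \Phi(t)=\int_{\Sigma\cap(-\infty,t)}\frac{dt'}{g(t')},\qquad F=\Phi(u),\qquad G=\Phi(U).$$
For almost every $r$, we have $U(r)\in\Sigma$ exactly when $r\in S$. Changing variables by $U$ shows that $G(r)$ is the length of $S\cap(r,\pi)$. Hence
$$0\le G\le\Lambda\le G+C\eta R.\tag{8}$$

The function $\Phi$ is Lipschitz, and $F$ has the same distribution as $G$. By the chain rule,
$$|\nabla F|\le\mathbf 1_\Sigma(u)+h,\qquad h=\tau^{-1}\big||\nabla u|-g(u)\big| .$$
Lemma 2 and (7) give $\|h\|_2^2\le\eta^{2n^2}R^n$. Since $m(u\in\Sigma)=\sigma(S)\le CR^n$, we also have $\|\nabla F\|_2^2\le CR^n$.

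**Step 2: smooth, and fit a cone underneath.** Let $\tilde F=P_tF\ge0$ with $t=\eta^{n+2}R^2$. By (H) and Minkowski's inequality,
$$|\nabla\tilde F|\le1+\big(P_t(h^2)\big)^{1/2}\le1+Ct^{-n/4}\|h\|_2\le1+C\eta,\qquad \|\tilde F-F\|_2^2\le C(\eta R)^{n+2}.\tag{9}$$
By (8), $F\ge R-C\eta R$ on a set of measure at least $\sigma(0,\eta R)\ge c(\eta R)^n$. By (9), the mean of $|\tilde F-F|^2$ on this set is at most $C(\eta R)^2$. So there is a point $z$ with $\tilde F(z)\ge R-C\eta R$.

Since $\tilde F$ is nonnegative and $(1+C\eta)$-Lipschitz,
$$\tilde F\ge H:=(R'-d_z)_+,\qquad\text{where } R'=(1-C\eta)R\ge\tfrac34R .$$

**Step 3: Bishop–Gromov forces near equality.** We have $\|\tilde F\|_2\le\|F\|_2=\|G\|_2\le\|\Lambda\|_2$. From $0\le H\le\tilde F$ and (BG),
$$\|\tilde F-H\|_2^2\le\|\tilde F\|_2^2-\|H\|_2^2\le\int\big[(R-r)_+^2-(R'-r)_+^2\big]\,d\sigma\le C\eta R^{n+2}.\tag{10}$$
Moreover, $H\ge R/4$ on $B_{R/2}(z)$, while $\|H\|_2^2\le\|\Lambda\|_2^2\le CR^{n+2}$. So $m(B_{R/2}(z))\le CR^n$, and (BG) gives
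$$m(B_r(z))\le C\sigma(0,r)\qquad\text{for all } r\ge R/2.\tag{11}$$
In particular, $\|H-\Lambda(d_z)\|_2^2\le C\eta^2R^{n+2}$. Together with (9) and (10), this yields $\|F-\Lambda(d_z)\|_2^2\le C\eta R^{n+2}$.

Both $F$ and $\Lambda(d_z)$ take values in $[0,R]$, so $\|F-\Lambda(d_z)\|_p^p\le C\eta R^{n+p}$. Using (8) and $1+n/p=n/2$, we conclude that
$$\|F-\Lambda(d_z)\|_p+\|G-\Lambda\|_p\le C\eta^{1/p}R^{n/2}.\tag{12}$$

**Step 4: return to $u$.** The function $V=W-T$ is $L$-Lipschitz and constant for $r\ge R$, so $V(r)=V(R-\Lambda(r))$. The functions $u-V(R-F)$ and $U-V(R-G)$ have the same distribution. Hence
$$\begin{aligned}\|u-V(d_z)\|_p&\le\|U-V(R-G)\|_p+L\|F-\Lambda(d_z)\|_p\\&\le\|U-W\|_p+\|T\|_p+L\|G-\Lambda\|_p+L\|F-\Lambda(d_z)\|_p .\end{aligned}$$
For $s>0$, the set $\{T>s\}$ is empty or an interval $[0,r)$ with $r\ge R$. So (11) and the layer-cake formula give $\|T(d_z)\|_p\le C\|T\|_p$. Since $W=V+T$, the proposition follows from (12). ∎

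## 6. Proof of Theorem 1(a)

Normalize $\|u\|_p=1$. We may assume that $\delta$ is small, since otherwise $w=0$ works.

**The sign.** Replacing $u$ by $-u$ if necessary, assume $x:=\|u_-\|_p^p\le\frac12$. By (1),
$$1+\delta\ge E(u_+)+E(u_-)\ge(1-x)^{2/p}+x^{2/p}\ge1-x+x^{2/p}\ge1+cx^{2/p}.$$
Thus $\big\|u-|u|\big\|_p\le C\sqrt\delta$.

Let $U$ be the rearrangement of $|u|$. Then $1\le E(U)=E(u)-A\,D(|u|)$. By Lemmas 2 and 3, there is $W=W_\lambda$ with $\lambda\in(0,1]$ and
$$D(|u|)+\|U'-W'\|_2^2+\|U-W\|_p^2\le C\delta^{1/6}.\tag{13}$$

**Closeness in $L^p$.** Define small numbers $\eta$ and $\kappa$ by $\eta^{2n^2+5}=\delta^{1/6}$ and $\kappa^n=\eta^{1/p}$. We claim that for some $z$, the bubble $w=W(d_z)$ satisfies
$$\|u-w\|_p\le\zeta:=C\kappa^{\min(1,k)}.\tag{14}$$
It suffices to prove this with $|u|$ in place of $u$.

If $\lambda\ge1-\kappa$, then $|W-1|\le C\kappa$ and $\big\||u|-1\big\|_p=\|U-1\|_p\le C\kappa$. So any $z$ works.

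If $\lambda<1-\kappa$, take $R=\min(\pi,\lambda/\kappa)$, so that $\kappa R\le\lambda\le R$. The formula for $W_\lambda$ gives
$$W(r)\asymp\frac{\lambda^k}{\max(\lambda,r)^{n-2}},\qquad |W'(r)|\asymp\frac{(1-\lambda)\lambda^k\sin r}{\max(\lambda,r)^{n}}.\tag{15}$$
From this we read off the data for Proposition 4.

* Everywhere $|W'|\le C\lambda^{-n/2}$, so we can take $L=C(\kappa R)^{-n/2}$.
* On $[\eta R,(1-\eta)R]$ we have $\sin r\ge c\eta R$, hence $|W'|\ge c\kappa^{n/2}\eta R^{-n/2}$. So we can take $\tau=\eta^2R^{-n/2}$.
* Either $T=0$, or $R=\lambda/\kappa$ and $\|T\|_p^p\le C\lambda^n\int_0^\infty\max(r,R)^{-2n}r^{n-1}\,dr\le C\kappa^n$.

Hypothesis (7) follows from (13), since $C\eta^{2n^2+5}\le\eta^{2n^2+4}$. The proposition gives
$$\big\||u|-w\big\|_p\le C\big(\delta^{1/12}+\kappa^{n/2}+\kappa^k\big),$$
which proves (14).

**Closeness in energy.** By $|\nabla d_z|\le1$, (BG) and (6),
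$$E(w)-\|w\|_p^p\le\int_0^\pi(AW'^2+W^2-W^p)\,\theta_z\varrho\,dr=A\int_0^\pi(\varrho WW')'\,\theta_z\,dr\le0 .$$
For the last inequality, write $\theta_z=\int_0^\infty\mathbf 1_{\{\theta_z>s\}}\,ds$. Each set $\{\theta_z>s\}$ is an interval starting at $0$, and $\varrho WW'$ is nonpositive and vanishes at $0$.

Thus $E(w)\le(1+\zeta)^p$. By (1) and (14), $E(u+w)\ge\|u+w\|_p^2\ge(2-\zeta)^2$. The parallelogram law now gives
$$E(u-w)=2E(u)+2E(w)-E(u+w)\le2(1+\delta)+2(1+\zeta)^p-(2-\zeta)^2\le C\zeta .$$
Together with (14), this proves (a) with $\gamma=\dfrac{\min(1,k)}{12np(2n^2+5)}$. ∎

## 7. Proof of Theorem 1(b)

Let $\alpha=\min(1,p-2)$ and $\zeta=\varepsilon^\alpha+\delta$. We may assume that $\zeta$ is small, since the norm to be estimated is at most $1+\sqrt{n+1}$. Let $v=(u-\bar u)/\|u-\bar u\|_2$, let $U$ be the rearrangement of $v$, and put $W=\sqrt{n+1}\cos r$.

The operator $f\mapsto-(\varrho f')'/\varrho$ has an orthonormal eigenbasis of Gegenbauer polynomials in $\cos r$. The eigenvalues are $j(j+n-1)$ for $j\ge0$, and the first two eigenfunctions are $1$ and $W$. So we can write
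$$U=aW+Z,\qquad Z\perp1,W,\qquad a^2+\|Z\|_2^2=1,\qquad\|Z'\|_2^2\ge2(n+1)\|Z\|_2^2 .$$
Here $a\ge0$, because $U$ is nonincreasing and $W(\pi-r)=-W(r)$. It follows that
$$\|\nabla v\|_2^2=D(v)+na^2+\|Z'\|_2^2\ge n+D(v)+\tfrac12\|Z'\|_2^2.\tag{16}$$

Next we linearize, as in [NV]. By (16), $\|\nabla v\|_2^2\ge n$. With (1), this gives $\|u-\bar u\|_p\le C\|\nabla u\|_2\le C\varepsilon\|u\|_p$, so $\|u\|_p\le2|\bar u|$. Thus $f=u/\bar u-1$ has mean zero and $\|f\|_p\le C\|\nabla f\|_2\le C\varepsilon$.

Integrate the elementary inequality
$$|1+f|^p\le1+pf+\tfrac{p(p-1)}2f^2+C\big(|f|^{2+\alpha}+|f|^p\big),$$
and use $(1+x)^{2/p}\le1+2x/p$. This gives $\|1+f\|_p^2\le1+(p-1)\|f\|_2^2+C\|\nabla f\|_2^{2+\alpha}$. Since $p-2=nA$,
$$A-\delta\le Q(u)=Q(1+f)\le\frac{nA}{\|\nabla v\|_2^2}+C\varepsilon^\alpha .$$
Hence $\|\nabla v\|_2^2\le n+C\zeta$. By (16), $0\le1-a\le\|Z\|_2^2$ and Lemma 3,
$$D(v)+\|U'-W'\|_2^2+\|U-W\|_p^2\le C\zeta .$$

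Apply Proposition 4 to $v$ with $R=\pi$, $L=\sqrt{n+1}$ and $\tau=\eta=\zeta^{1/(2n^2+3)}$. It gives a point $z$ with
$$\|v-W(d_z)\|_2\le\|v-W(d_z)\|_p\le C\eta^{1/p}.$$
This is (b), with $\beta=\dfrac1{p(2n^2+3)}$. ∎

## 8. Nonnegative Ricci curvature

Now let $M$ be a complete $n$-manifold with $\mathrm{Ric}\ge0$, or an $\mathrm{RCD}(0,n)$ space, with $n>2$. Assume that
$$\mathrm{AVR}=\lim_{r\to\infty}\frac{\mathrm{vol}(B_r(z))}{|\mathbb B^n|\,r^n}>0 .$$
For noninteger $n$, the volumes $|\mathbb B^n|$ and $|\mathbb S^n|$ are given by the usual Gamma function formulas. The sharp Sobolev inequality is $\|u\|_p\le K\|\nabla u\|_2$, where $K=\sqrt A\,(\mathrm{AVR}\,|\mathbb S^n|)^{-1/n}$; see [BK, NV].

**Theorem 5.** *Let $u\in W^{1,2}_{\rm loc}\cap L^p$ satisfy $K^2\|\nabla u\|_2^2\le(1+\delta)\|u\|_p^2$, with $0<\delta\le1$. Then some $w=a(1+b\,d_z^2)^{-k}$, with $a\in\mathbb R$, $b>0$ and $z\in M$, satisfies*
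$$\|\nabla(u-w)\|_2\le C\delta^\gamma\|\nabla u\|_2 .$$

This gives [NV, Theorems 1.4 and 8.4] with a rate. On manifolds $\mathrm{AVR}\le1$, so $K\ge c$. The dependence of $\delta$ on a lower bound for $\mathrm{AVR}$ in [NV, Theorem 1.4] is therefore unnecessary.

*Proof.* Use the measure $m=\mathrm{vol}/(\mathrm{AVR}\,|\mathbb S^n|)$ and the energy $E(u)=A\|\nabla u\|_2^2$. Use the model $\varrho=\omega r^{n-1}$ on $(0,\infty)$, with the same constant $\omega=|\mathbb S^{n-1}|/|\mathbb S^n|$ as before. The Sobolev inequality becomes (1), and the hypothesis becomes that of Theorem 1(a).

The three tools remain valid. (BG) holds, with $m(B_r(z))/\sigma(0,r)\to1$ as $r\to\infty$. (LG) is the isoperimetric inequality of [Br, BK]. (H) holds for all $t>0$, because $E$ has no $L^2$ term.

We may assume that $u$ has bounded support, at the cost of doubling $\delta$. Indeed, a linear cutoff $\chi$ between $B_j(z)$ and $B_{2j}(z)$ satisfies $\|u\nabla\chi\|_2\le C\|u\|_{L^p(M\setminus B_j(z))}\to0$, by Hölder's inequality and the volume growth.

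Sections 3–6 now apply, with these changes.

* Lemma 2 is applied to $|u|$. Use only levels $t>0$, and set $g(t)=0$ for $t\le0$.
* In Section 4, take $U\in L^p(\sigma)$, $s=\log r$ and $U=r^{-k}y$. Then $E(U)=\omega A\int(y'-ky)^2=e(y)$, so the problem on $\mathbb R$ is unchanged. The profiles are $W_\lambda=(2\lambda/(\lambda^2+r^2))^k$, with any $\lambda>0$. They satisfy (6) without the term $W_\lambda$.
* Proposition 4 holds for $|u|$, these profiles and every $R>0$, with the same proof.
* In Section 6, (15) holds with $r$ in place of $(1-\lambda)\sin r$. There is no case distinction, and $R=\lambda/\kappa$. In the energy step the term $W^2$ is absent, and $\varrho WW'\to0$ at infinity.

We obtain $E(u-w)\le C\delta^{2\gamma}\|u\|_p^2\le C\delta^{2\gamma}E(u)$. ∎
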